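\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\Mini}{Min}
\DeclareMathOperator{\Res}{Res}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\aaa}{\mathfrak{a}}
\newcommand{\height}{\mathrm{ht}}
\newcommand{\init}{\mathrm{in}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{Residues and squarefree initial ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Koley and Varbaro proved that a prime polynomial ideal $\pp$ of height $h$ has a squarefree initial ideal whenever some element of $\pp^{(h)}$ has a squarefree initial term, and similarly for radical ideals. Their proof uses Frobenius splittings and reduction modulo $p$. In this note we give a short proof that uses neither and is the same over every field. It constructs the required elements of the ideal from the Laurent expansion of $1/f$, for a single polynomial $f$.
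\end{abstract}

\maketitle

\section{Introduction}

This note is about a criterion of Koley and Varbaro \cite[Theorem 3.13]{KV}. Let $I$ be an ideal of $S=K[X_1,\ldots,X_n]$, where $K$ is any field, and let $h$ be the largest height of its minimal primes. The criterion says that one squarefree monomial in $\init_<(I^{(h)})$ forces the whole ideal $\init_<(\sqrt I)$ to be squarefree. Since the characteristic plays no role in this statement, one may ask:

\begin{question}\label{q}
Can the criterion be proved directly over $K$, without the Frobenius map?
\end{question}

Such criteria are useful because, by work of Conca and Varbaro \cite{CV}, a homogeneous ideal shares its depth and regularity with any squarefree initial ideal; see \cite{PV} for an application to linkage. The only earlier proof of which we are aware is the original one, which has two stages. In characteristic $p$, the theorems of Kunz and Fedder show that $\sqrt I$ is compatible with a certain Frobenius splitting. Following Knutson \cite{Kn2}, this splitting is degenerated to the standard one, whose compatible ideals are then classified. In characteristic $0$, following Seccia \cite{Se}, one passes to the algebraic closure, spreads out over a finitely generated $\mathbb Z$-algebra, and checks that Gr\"obner bases, heights, intersections and primality survive reduction modulo $p$.

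\bigskip

We answer Question \ref{q} by replacing both stages with one argument, see Theorem \ref{t:main}. Take $f\in I^{(h)}$ with initial term $X_1\cdots X_n$. For each monomial $\mu$, a triangular linear system yields a polynomial $g_\mu$, with initial term $\mu$, such that
\[
\frac{X_1\cdots X_n}{f}\cdot g_\mu=\mu+(\text{terms having a negative exponent}).
\]
A formal version of Cauchy's integral formula (Lemma \ref{l:cauchy}) shows that $g_\mu\in\sqrt I$ whenever a power of $\mu$ lies in $\init_<(\sqrt I)$, and the criterion follows. Apart from this formula, which takes a few lines to prove, we need only textbook facts on homogenization and normalization. The field $K$ is never changed.

\bigskip

Some of the ingredients have a history. Degenerating $f$ to $X_1\cdots X_n$ together with the ideal is the strategy of \cite{Kn2} and \cite{KV}. Our use of $1/f$ is suggested by the classical relation between Frobenius splittings and differential forms, see \cite[Section 1.3]{BK}. The invariance of the residue under translations is a simple instance of Jacobi's change of variables formula, see \cite{Xi}. Finally, Knutson \cite{Kn1} proved reducedness of certain limits by normalizing the total space and using normality of the components of the special fibre; the last step in the proof of Theorem \ref{t:prime} uses that idea.

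\section{Gr\"obner deformations}

In all that follows $K$ is an arbitrary field and $S=K[X_1,\ldots,X_n]$. Given $w\in(\NN_{>0})^n$, we grade $S[t]$ by $\deg X_i=w_i$ and $\deg t=1$. If $g\in S$ has degree $d$, then $\init_w(g)$ is its component of degree $d$, and
\[
\hom_w(g)=t^d\,g(X_1/t^{w_1},\ldots,X_n/t^{w_n})\in S[t].
\]
For an ideal $J\subset S$, the ideals $\init_w(J)\subset S$ and $\hom_w(J)\subset S[t]$ are generated by these elements as $g$ ranges over $J\setminus\{0\}$. We use three standard facts.

\begin{itemize}
\item[(a)] Given a monomial order $<$ and finitely many polynomials and ideals of $S$, there is $w\in(\NN_{>0})^n$ such that $\init_w$ and $\init_<$ agree on each of them \cite[Section 15.8]{Ei}.
\item[(b)] If $\pp\subset S$ is a prime of height $h$, then $R=S[t]/\hom_w(\pp)$ is a domain of dimension $n-h+1$ in which $t\neq0$, and $R/tR=S/\init_w(\pp)$ \cite[Theorem 15.17]{Ei}.
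\item[(c)] If $R$ is a domain finitely generated over $K$, its normalization $\overline R$ is a finite $R$-module. Moreover $\overline R=\bigcap\overline R_\qq$, where $\qq$ ranges over the height one primes of $\overline R$, and $\dim\overline R/\qq=\dim R-1$ for each such $\qq$ \cite[Corollaries 13.13, 11.4 and 13.4]{Ei}.
\end{itemize}

They allow us to detect a nonzero element of $R$ along one component of the special fibre.

\begin{lemma}\label{l:component}
Let $\pp\subset S$ be a prime of height $h$ such that $\init_w(\pp)$ is a monomial ideal, and let $g$ be a nonzero element of $R=S[t]/\hom_w(\pp)$. There is a one-dimensional Noetherian local domain $(V,\nn)$ containing $\overline R$ such that:
\begin{enumerate}
\item $g=t^ky$ for some $k\in\NN$ and some $y\in\overline R$ with $y\notin tV$.
\item After renumbering the variables, the kernel of $S[t]\to V/\nn$ is $(t,X_1,\ldots,X_h)$.
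\end{enumerate}
\end{lemma}

\begin{proof}
The element $t$ is not a unit in $R$, hence neither in the Noetherian domain $\overline R$. So we can write $g=t^ky$ with $y\in\overline R$ and $y/t\notin\overline R$. By (c), there is a height one prime $\qq$ of $\overline R$ such that $y/t\notin V:=\overline R_\qq$. This gives (1), and forces $t\in\qq$. Since
\[
\dim R/(\qq\cap R)=\dim\overline R/\qq=n-h=\dim R-1,
\]
the prime $\qq\cap R$ is minimal over $tR$. The minimal primes of $R/tR=S/\init_w(\pp)$ are generated by variables, and by the dimension count this one contains exactly $h$ of them.
\end{proof}

\section{Residues and Gr\"obner deformations}\label{s:res}

Fix $w\in(\NN_{>0})^n$ and $f\in S$ with $\init_w(f)=X_1\cdots X_n$. Then $F=\hom_w(f)$ is congruent to $X_1\cdots X_n$ modulo $t$, so we can form
\[
U=\frac{X_1\cdots X_n}{F}=\sum_{j\geq0}\left(1-\frac{F}{X_1\cdots X_n}\right)^j\ \in\ K[X_1^{\pm1},\ldots,X_n^{\pm1}][[t]].
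\]
All terms of $U$ have degree $0$, and $U\equiv1$ modulo $t$. For a series $H$ in this ring, let $[H]_+$ be the sum of those terms of $H$ that have no negative exponent.

The map $G\mapsto[UG]_+$ is an endomorphism of each finite-dimensional vector space $S[t]_d$. It preserves the coefficient of the lowest power of $t$ occurring in $G$, so it is injective, and hence bijective. Thus, for every monomial $\mu\in S$, there is a unique homogeneous $G_\mu\in S[t]$ such that
\begin{equation}\label{e:def}
[UG_\mu]_+=\mu.
\end{equation}
Put $g_\mu=G_\mu|_{t=1}\in S$. Since $G_\mu\equiv\mu$ modulo $t$, we have $\init_w(g_\mu)=\mu$.

\subsection{Residues of Laurent polynomials}

Let $A$ be a commutative ring. The \emph{residue} $\Res(H)\in A$ of a Laurent polynomial $H\in A[X_1^{\pm1},\ldots,X_h^{\pm1}]$ is its coefficient of $(X_1\cdots X_h)^{-1}$.

\begin{lemma}\label{l:cauchy}
Let $\nn\subset A$ be a nilpotent ideal, $\xi_1,\ldots,\xi_h\in\nn$, and $a\in A$ a unit. Suppose that $P\in A[X_1,\ldots,X_h]$ satisfies
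\[
P\in(X_1-\xi_1,\ldots,X_h-\xi_h)^h\qquad\text{and}\qquad P\equiv aX_1\cdots X_h\pmod{\nn}.
\]
Then $P$ is invertible in $A[X_1^{\pm1},\ldots,X_h^{\pm1}]$, and for all $G\in A[X_1,\ldots,X_h]$
\[
\Res(G/P)=G(\xi)\Res(1/P).
\]
\end{lemma}

\begin{proof}
A unit plus a nilpotent is a unit. So $P$ is invertible, and the substitution $X_i\mapsto X_i+\xi_i$ is an automorphism of the Laurent polynomial ring. This automorphism preserves $\Res$. Indeed, $(X_i+\xi_i)^m$ is a polynomial if $m\geq0$, and is $X_i^m$ plus lower powers of $X_i$ if $m<0$; so its coefficient of $X_i^{-1}$ is $1$ for $m=-1$ and $0$ otherwise.

We may therefore assume that $\xi=0$. Then $E=1-P/(aX_1\cdots X_h)$ is nilpotent, and its terms have ordinary total degree $\geq0$. Hence the terms of $1/P=(aX_1\cdots X_h)^{-1}\sum_{j\geq0}E^j$ have total degree $\geq-h$. Those of $(G-G(0))/P$ thus have total degree $>-h$, and its residue is zero.
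\end{proof}

\subsection{Conclusions}

We now combine the two lemmas. For a proper ideal $I\subset S$, the symbolic power $I^{(m)}$ consists of the $r\in S$ such that $sr\in I^m$ for some $s$ lying in no minimal prime of $I$.

\begin{theorem}\label{t:prime}
Let $\pp\subset S$ be a prime of height $h$ such that $\init_w(\pp)$ is a monomial ideal, and suppose that $f\in\pp^{(h)}$ and $\init_w(f)=X_1\cdots X_n$. Then $g_\mu\in\pp$ for every monomial $\mu\in\sqrt{\init_w(\pp)}$.
\end{theorem}

\begin{proof}
It suffices to show that the class $g$ of $G_\mu$ in $R=S[t]/\hom_w(\pp)$ is zero. Suppose that it is not, and take $(V,\nn)$ and $g=t^ky$ as in Lemma \ref{l:component}. The kernel $(t,X_1,\ldots,X_h)$ of $S[t]\to V/\nn$ contains $\init_w(\pp)$, so
\begin{equation}\label{e:mu}
\mu\in(X_1,\ldots,X_h).
\end{equation}
Also, $\Lambda=K[X_{h+1}^{\pm1},\ldots,X_n^{\pm1}]$ is a subring of $V$ with $\Lambda\cap\nn=0$. Let $\xi_1,\ldots,\xi_h\in\nn$ be the classes of $X_1,\ldots,X_h$. We read an element of $S[t]$ as a polynomial in $X_1,\ldots,X_h$ with coefficients in $V$, so that its value at $\xi$ is its class in $R$.

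\vskip 2mm

{\bf The polynomial $F$ vanishes to order at least $h$ at $\xi$.} Let $\aaa=(X_1-\xi_1,\ldots,X_h-\xi_h)\subset V[X_1,\ldots,X_h]$. Homogenizing a relation $sf\in\pp^h$ with $s\notin\pp$ gives $HF\in\hom_w(\pp)^h$, where $H=t^e\hom_w(s)\notin\hom_w(\pp)$ for some $e\in\NN$. Thus $HF\in\aaa^h$ and $H(\xi)\neq0$. Since $V$ is a domain, comparing the forms of lowest degree in the $X_i-\xi_i$ gives $F\in\aaa^h$.

\vskip 2mm

{\bf The element $g$ can be read off from $UG_\mu$.} Let $\sum_{j\geq0}c_jt^j$, with $c_j\in\Lambda$, be the sum of the terms of $UG_\mu$ that do not involve $X_1,\ldots,X_h$. The maximal ideal of $A=V/t^{k+1}V$ is nilpotent, so Lemma \ref{l:cauchy} applies over $A$ with $P=F$ and $a=X_{h+1}\cdots X_n$. Reduction modulo $t^{k+1}$ maps $U$ to $aX_1\cdots X_h/F\in A[X_1^{\pm1},\ldots,X_h^{\pm1}]$. Therefore, in $A$,
\[
c_0+c_1t+\cdots+c_kt^k=a\Res(G_\mu/F)=g\cdot a\Res(1/F)=t^ky.
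\]
The last equality holds because $U\equiv1$ modulo $t$, so that $a\Res(1/F)\in1+tA$. As $\Lambda\cap tV=0$, we obtain successively $c_0=\cdots=c_{k-1}=0$, and then $c_k\equiv y$ modulo $tV$. In particular $c_k\neq0$.

\vskip 2mm

{\bf The Laurent polynomial $c_k$ is a polynomial.} Indeed, $y$ is integral over $R$. Reducing modulo $\nn$, we see that $c_k$ is integral over the image $K[X_{h+1},\ldots,X_n]$ of $R$, and this ring is integrally closed.

\vskip 2mm

So the terms of $c_kt^k\neq0$ are terms of $[UG_\mu]_+=\mu$. They do not involve $X_1,\ldots,X_h$, which contradicts \eqref{e:mu}.
\end{proof}

\begin{theorem}[Koley--Varbaro]\label{t:main}
Let $K$ be any field, $<$ a monomial order on $S=K[X_1,\ldots,X_n]$, and $I\subset S$ a proper ideal whose minimal primes have maximum height $h$. If there is a squarefree monomial in $\init_<(I^{(h)})$, then $\init_<(\sqrt I)$ is generated by squarefree monomials.
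\end{theorem}

\begin{proof}
The hypothesis gives $X_1\cdots X_n\in\init_<(I^{(h)})$, so some $f\in I^{(h)}$ has initial term $X_1\cdots X_n$, with coefficient $1$. For each $\pp\in\Mini(I)$ we have $f\in\pp^{(h)}\subset\pp^{(\height(\pp))}$. By (a), choose $w$ such that $\init_w$ and $\init_<$ agree on $f$, on $\sqrt I$ and on all $\pp\in\Mini(I)$.

Let $\mu$ be a monomial with a power in $\init_<(\sqrt I)$. This power lies in $\init_w(\pp)$ for every $\pp\in\Mini(I)$. Since $g_\mu$ does not depend on $\pp$, Theorem \ref{t:prime} gives $g_\mu\in\bigcap_{\pp\in\Mini(I)}\pp=\sqrt I$. Hence
\[
\mu=\init_w(g_\mu)\in\init_w(\sqrt I)=\init_<(\sqrt I).
\]
So the monomial ideal $\init_<(\sqrt I)$ is radical, that is, squarefree.
\end{proof}

\begin{remark}
The proof also produces equations. As $\mu$ ranges over the minimal generators of $\init_<(\sqrt I)$, the polynomials $g_\mu$ form a Gr\"obner basis of $\sqrt I$ with respect to $w$. Each of them is computed from $f$, $w$ and $\mu$ by solving the linear system \eqref{e:def}, with no further reference to $I$.
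\end{remark}

\section{Examples}

We first carry out the construction in a familiar case.

\begin{example}
Let $\pp$ be the height $2$ prime generated by the $2$-minors of
\[
\begin{pmatrix}X_1&X_2&X_3\\X_4&X_5&X_6\end{pmatrix},
\]
and take $w=(3,2,1,1,1,1)$ and $f=X_3X_4(X_1X_5-X_2X_4)(X_2X_6-X_3X_5)\in\pp^2$. Then
\[
U=\frac1{(1-\alpha)(1-\beta)},\qquad\text{where}\quad\alpha=\frac{tX_2X_4}{X_1X_5},\quad\beta=\frac{tX_3X_5}{X_2X_6}.
\]
Since $X_1X_6-t^2X_3X_4=X_1X_6(1-\alpha\beta)$, we get
\[
U\cdot(X_1X_6-t^2X_3X_4)=X_1X_6\Big(1+\sum_{i\geq1}\alpha^i+\sum_{i\geq1}\beta^i\Big).
\]
Every term on the right other than $X_1X_6$ contains a negative power of $X_5$ or of $X_2$. So $g_{X_1X_6}=X_1X_6-X_3X_4$: the construction recovers the one minor that is not a factor of $f$.
\end{example}

The degree count in Lemma \ref{l:cauchy} needs the order of vanishing to be at least the number of variables. This matches the fact that the exponent $h$ in Theorem \ref{t:main} cannot be lowered.

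\begin{example}
For $h\geq2$, consider the height $h$ prime
\[
\pp=(X_1,\ldots,X_{h-1},X_h^2-X_{h+1})\subset K[X_1,\ldots,X_{h+1}]
\]
and the lexicographic order with $X_1>\cdots>X_{h+1}$. Then $X_1\cdots X_{h-1}\in\pp^{(h-1)}$, but $\init_<(\pp)=(X_1,\ldots,X_{h-1},X_h^2)$ is not squarefree.
\end{example}

\begin{thebibliography}{9}

\bibitem{BK}
Michel Brion and Shrawan Kumar.
\newblock {\em Frobenius splitting methods in geometry and representation theory}, volume 231 of {\em Progress in Mathematics}.
\newblock Birkh\"auser, Boston, 2005.

\bibitem{CV}
Aldo Conca and Matteo Varbaro.
\newblock Square-free Gr\"obner degenerations.
\newblock {\em Invent. Math.}, 221(3):713--730, 2020.

\bibitem{Ei}
David Eisenbud.
\newblock {\em Commutative algebra with a view toward algebraic geometry}, volume 150 of {\em Graduate Texts in Mathematics}.
\newblock Springer-Verlag, New York, 1995.

\bibitem{Kn1}
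Allen Knutson.
\newblock Automatically reduced degenerations of automatically normal varieties.
\newblock arXiv:0709.3999, 2007.

\bibitem{Kn2}
Allen Knutson.
\newblock Frobenius splitting, point-counting, and degeneration.
\newblock arXiv:0911.4941, 2009.

\bibitem{KV}
Mitra Koley and Matteo Varbaro.
\newblock Gr\"obner deformation and $F$-singularities.
\newblock arXiv:2107.12116, 2021.

\bibitem{PV}
Vaibhav Pandey and Matteo Varbaro.
\newblock Symbolic powers of the generic linkage of maximal minors.
\newblock arXiv:2412.11235, 2024.

\bibitem{Se}
Lisa Seccia.
\newblock Knutson ideals and determinantal ideals of Hankel matrices.
\newblock {\em J. Pure Appl. Algebra}, 225(12), 2021.

\bibitem{Xi}
Guoce Xin.
\newblock A residue theorem for Malcev--Neumann series.
\newblock arXiv:math/0409190, 2004.

\end{thebibliography}

\end{document}
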